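# A short proof of Hwang's theorem on local flips and noncommutative P-symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang proved that the generating function of a local-flip class of heaps is symmetric and is dual to the noncommutative $P$-symmetric functions. He deduced positive formulas for its monomial, power sum and Schur coefficients, and for its $h$-coefficients of two-column and hook shape. We prove all of this, for every $(\mathbf 3+\mathbf 1)$-free poset, by expanding four products. The flip relation enters only through one two-variable identity.

## 1. The theorem

### Definitions

Let $(P,\prec)$ be a finite poset, whose elements we call *letters*. Two letters *touch* if they are equal or incomparable. We assume that $P$ is $(\mathbf 3+\mathbf 1)$-free, that is,

$$\text{no letter touches three elements of a chain.}\tag{$*$}$$

This holds for the natural unit interval orders considered by Hwang [H].

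A *heap* is a word modulo the relations $ac=ca$ for $a\prec c$. We use the standard dictionary [CF, V]. The occurrences of letters, called *blocks*, form a poset, generated by placing each block below the later blocks that touch it. The words of a heap are the linear extensions of this poset, and factorizations $H=H_1H_2$ correspond to its order ideals.

Minimal blocks are *sinks* and have *rank* 1. The sinks of what remains after deleting them have rank 2, and so on. A *pyramid* is a heap with one sink. "Chain" always means a possibly empty chain of $P$, which we identify with the product of its letters. Blocks of equal rank form a chain.

If a block $b$ covers two blocks $a,c$, a *local flip* reverses these two covering relations; the inverse move is also a flip. Such triples are exactly the factors $acb$ of words of the heap in which $a\prec c$ and $b$ touches both. So the *flip classes* of heaps are the elements of the monoid with relations

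$$ac=ca\quad(a\prec c),\qquad\qquad (ac)\,b=b\,(ac)\quad(a\prec c,\ b\text{ touches }a\text{ and }c).\tag{1}$$

Let $R$ be its monoid ring over $\mathbb Z$. This is Hwang's $\mathcal U/\mathcal I_P$, and the flip classes form a basis of it. All sums of words or heaps are taken in $R$. Put

$$\mathcal E(x)=\sum_k\mathbf e_kx^k=\sum_{\text{chains }C}x^{|C|}\,C,\qquad\qquad \mathcal H(x)=\sum_{\text{heaps }H}x^{|H|}\,H .$$

For a flip class $\Gamma$, put

$$K_\Gamma=\sum_{H\in\Gamma}\ \sum_{f}\ \prod_{v\in H}x_{f(v)},$$

where $f$ runs over the weakly order-preserving maps $H\to\{1,2,\dots\}$.

A word $w$ is *descent-free* if $w_i\not\succ w_{i+1}$ for all $i$. A *record* of $w$ is a letter that is $\succ$ all earlier letters. A *power word* is a nonempty descent-free word whose only record is its first letter.

A *$P$-tableau* is a filling of a Young diagram by letters, with descent-free rows and with columns that increase downwards in $\prec$. Its word is the product of its columns from left to right.

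Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, with the Hall inner product $\langle\,,\rangle$.

### Statement

**Theorem.**

**(a) Symmetry and duality.** The $\mathbf e_k$ commute, so $e_k\mapsto\mathbf e_k$ defines a ring homomorphism $\varphi:\Lambda\to R$. Every $K_\Gamma$ is symmetric, and

$$\mathcal H(x_1)\mathcal H(x_2)\cdots=\sum_\Gamma K_\Gamma\,\Gamma,\qquad\qquad \varphi(f)=\sum_\Gamma\langle K_\Gamma,f\rangle\,\Gamma\quad(f\in\Lambda).$$

Thus the coefficients of $m_\lambda$, $p_\lambda/z_\lambda$, $s_\lambda$, $h_\lambda$ in $K_\Gamma$ are the coefficients of $\Gamma$ in $\varphi(h_\lambda)$, $\varphi(p_\lambda)$, $\varphi(s_\lambda)$, $\varphi(m_\lambda)$, respectively.

**(b) Words and sinks.** $\varphi(h_d)$ is the sum of the descent-free words of length $d$, and $\varphi(p_d)$ is the sum of the power words of length $d$. Also $\sum_{\lambda\vdash d,\ \ell(\lambda)=k}\varphi(m_\lambda)$ is the sum of the heaps with $d$ blocks and $k$ sinks.

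**(c) Schur functions.** $\varphi(s_\lambda)$ is the sum of the words of the $P$-tableaux of shape $\lambda$. In particular, $K_\Gamma$ is Schur positive.

**(d) Two columns.** For $k\ge l\ge0$, $\varphi(m_{(2^l,1^{k-l})})$ is the sum of the heaps that consist of $k$ blocks of rank 1 and $l$ of rank 2, and have no connected component with more blocks of rank 2 than of rank 1.

**(e) Hooks.** For $a\ge2$ and $l\ge0$, $\varphi(m_{(a,1^l)})=\sum wC$. The sum is over power words $w$ of length $a$ and chains $C$ of size $l$ such that each element of $C$ is either $\prec w_a$ or $\succ$ all letters of $w$.

**(f) The Harada–Precup recurrence.** Let $r$ be the largest size of a chain. If $\ell(\lambda)>r$, then $\varphi(m_\lambda)=0$. If $\ell(\lambda)=r$, then $\varphi(m_\lambda)=\mathbf e_r\,\varphi(m_{\lambda-(1^r)})$.

Section 6 transfers these formulas to chromatic quasisymmetric functions.

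### Previous work

For natural unit interval orders the theorem is due to Hwang [H, Theorems 3.8, 4.2, 4.4, 4.6, 4.10, 4.19, 4.28, 4.29, 4.34, 4.37], with a different indexing set in (e). It refines results of Stanley [St], Gasharov [G], Shareshian–Wachs [SW] and Athanasiadis [A]. Part (f) was conjectured in [HP].

Blasiak, Eriksson, Pylyavskyy and Siegl [BEPS] treated $(\mathbf3+\mathbf1)$-free posets. They proved (c) modulo a smaller ideal, by an induction on flagged noncommutative Schur functions. They also gave tableau versions of the two-column and hook formulas; see also [Si]. Formula (e) is a variant of these hook formulas.

The later $e$-positivity theorems of Hikita [Hi] and OpenAI [O] are statements about the whole chromatic function rather than single flip classes. We do not use them, and we make no claim about Hwang's conjecture that every $K_\Gamma$ is $h$-positive.

### What is new

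The contribution is the proof, in Sections 2–5. It uses only the dictionary above and textbook identities for symmetric functions [M, Chapter I].

- **Commutation and (d) are a single identity**, namely (2). Hwang proves commutation by a bijection, and then proves (d) by a classification of components, a multiplicity count and an induction. Here (d) is read off from (2).
- **Part (c) follows from commutation for subposets**, used only as a statement. There are no lattice paths, no involution on tuples of paths or columns, and no flagged functions.
- **Part (e) is proved by moving one letter**, with no flips. Hwang's hook formula uses a six-case bijection built from sequences of flips.
- **One further identity, (4), gives both the duality and (b).** It replaces the use of fundamental quasisymmetric functions, the sign-reversing involution for power sums, and the binomial inversion for sinks.

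Several ingredients are borrowed. Switching the components of two colour classes is Kempe's idea, used in [SW, H]; related commutative two-variable identities appear in [B]. Identity (4) extends the inversion formula of [CF]. Cutting two columns at a first fault comes from [G, FG], and the use of alternants follows [Ste]. The product $p_ae_l$ is also Hwang's starting point for hooks.

For completeness, the appendix recovers Hwang's own indexing set for hooks, by a reorganized form of his bijection. Nothing else depends on the appendix.

## 2. The product $\mathcal E(x)\mathcal E(y)$: commutation, (d) and (f)

Given chains $A,B$, form the bipartite graph on $A\sqcup B$ in which $a\in A$ and $b\in B$ are adjacent if they touch. Call $(A,B)$ *reduced* if no component has more vertices in $B$ than in $A$. We claim that

$$\boxed{\ \mathcal E(x)\,\mathcal E(y)=\sum_{(A,B)\text{ reduced}}(xy)^{|B|}\,(x+y)^{|A|-|B|}\,AB.\ }\tag{2}$$

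Letters in different components do not touch, so $AB$ is the product of the commuting factors $A'B'$ over the components $A'\sqcup B'$.

Consider a component with unequal sides, say $|A'|>|B'|$. It has at least $|A'|+|B'|-1$ edges because it is connected, and at most $2|B'|$ by $(*)$. Hence $|A'|=|B'|+1$, and each $b\in B'$ touches exactly two letters of $A'$. By (1), $b$ commutes with the product of these two and with every other letter of $A'$. So $A'B'=B'A'$. The case $|B'|>|A'|$ is the same.

Exchanging the sides of such a component therefore gives a pair of chains with the same components and the same product. A reduced pair has $|A|-|B|$ such components. Every pair arises from a unique reduced pair by exchanging a unique subset of them, and each exchange replaces a factor $x$ by $y$. This proves (2).

The right side of (2) is symmetric in $x$ and $y$. So the $\mathbf e_k$ commute, and $\varphi$ exists. Applying $\varphi$ to the dual Cauchy identities gives, for $x=(x_1,\dots,x_N)$,

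$$\mathcal E(x_1)\cdots\mathcal E(x_N)=\sum_\lambda m_\lambda(x)\,\varphi(e_\lambda)=\sum_\lambda e_\lambda(x)\,\varphi(m_\lambda)=\sum_\lambda s_{\lambda'}(x)\,\varphi(s_\lambda).\tag{3}$$

**Proof of (d).** By (3), $\varphi(m_{(2^l,1^{k-l})})$ is the coefficient of $(xy)^l(x+y)^{k-l}$ in (2). In a reduced pair every letter of $B$ touches a letter of $A$, so $A$ and $B$ are the blocks of ranks 1 and 2 of the heap $AB$. The reduced pairs with $|A|=k$ and $|B|=l$ are therefore the heaps in (d). ∎

**Proof of (f).** The map $\varphi$ kills $e_k$ for $k>r$, so it factors through the ring of symmetric polynomials in $r$ variables. In that ring $m_\lambda=0$ if $\ell(\lambda)>r$, and $m_\lambda=e_r\,m_{\lambda-(1^r)}$ if $\ell(\lambda)=r$. ∎

## 3. The product $\mathcal E(x)\mathcal H(y)$: (a) and (b)

A factorization $H=CH'$ with $C$ a chain is a choice of a subset of the sinks of $H$. Writing $s(H)$ for the number of sinks, we get

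$$\mathcal E(x)\,\mathcal H(y)=\sum_H(x+y)^{s(H)}\,y^{|H|-s(H)}\,H.\tag{4}$$

**Proof of (a).** Setting $x=-y$ gives $\mathcal E(-y)\mathcal H(y)=1$. Hence $\mathcal H(y)=\sum_d\varphi(h_d)y^d$.

A weakly order-preserving map $f$ on $H$ is the same as a factorization $H=H_1H_2\cdots$, with $H_i=f^{-1}(i)$. So

$$\sum_\Gamma K_\Gamma\,\Gamma=\mathcal H(x_1)\mathcal H(x_2)\cdots=\sum_\lambda m_\lambda(x)\,\varphi(h_\lambda).$$

Thus $K_\Gamma$ is symmetric. The formula for $\varphi(f)$ holds for $f=h_\lambda$, and hence for all $f$ by linearity. ∎

**Proof of (b).** Set $x=(z-1)y$ in (4). The right side becomes $\sum_H z^{s(H)}y^{|H|}H$. The left side is the image under $\varphi$ of

$$\prod_i\frac{1+(z-1)yt_i}{1-yt_i}=\prod_i\bigl(1+zyt_i+zy^2t_i^2+\cdots\bigr)=\sum_\lambda z^{\ell(\lambda)}y^{|\lambda|}\,m_\lambda(t).$$

This proves the statement about sinks. In particular, $\varphi(p_d)=\varphi(m_{(d)})$ is the sum of the pyramids with $d$ blocks.

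It remains to translate heaps into words. Repeatedly removing the $\prec$-smallest sink of a heap gives a descent-free word, since a letter $\prec$ its predecessor would have been a smaller sink.

Conversely, let $w$ be descent-free and let $w_j$ be a sink, so that it touches no earlier letter. If some earlier letter were $\succ w_j$, the last such letter $w_i$ would satisfy $w_i\succ w_j\succeq w_{i+1}$, which is a descent. So the sinks of $w$ are exactly its records, and $w_1$ is the smallest sink.

By induction, each heap has exactly one descent-free word. This word is a power word exactly when the heap is a pyramid. ∎

## 4. The product $\mathcal E(x_1)\cdots\mathcal E(x_N)$: (c)

This product is the sum of $x_1^{|C_1|}\cdots x_N^{|C_N|}\,C_1\cdots C_N$ over all $N$-tuples of chains. Draw a tuple as an array of top-justified columns that increase downwards, and let $C_i(r)$ be the entry of column $i$ in row $r$.

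Call $(r,i)$ a *fault* if $C_{i+1}(r)$ exists and $C_i(r)$ is either missing or $\succ C_{i+1}(r)$. The arrays without faults are the $P$-tableaux with at most $N$ columns.

In any other array, choose the fault with $r$ minimal and then $i$ maximal, and put $b=C_{i+1}(r)$. Define two *tails*: $A$ is the part of $C_i$ in rows $\ge r$, and $B$ is the part of $C_{i+1}$ in rows $>r$. Both are chains in $P_b=\{z:z\succ b\}$.

*Every other entry of these two columns is $\prec$ every $z\in P_b$.* This is clear for $C_{i+1}$. For $C_i$ we may assume $r>1$. As $(r-1,i)$ is not a fault, $a=C_i(r-1)$ exists and is not $\succ$ any element of the chain $C_{i+1}(r-1)\prec b\prec z$. By $(*)$ it is $\prec$ one of them, so $a\prec z$.

We may therefore replace $A,B$ by *any* two chains of $P_b$. The position $(r,i)$ remains a fault. It remains the chosen one, because nothing changes above row $r$, or in row $r$ to the right of column $i$.

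Group together the arrays that differ only in their tails. Since $B$ commutes with $C_i\setminus A$, each group has sum

$$x^\alpha\,x_i^{r-1}x_{i+1}^{r}\;U\,\mathcal E_b(x_i)\,\mathcal E_b(x_{i+1})\,V.\tag{5}$$

Here $U,V$ are fixed words, the monomial $x^\alpha$ involves neither $x_i$ nor $x_{i+1}$, and $\mathcal E_b$ is $\mathcal E$ for the subposet $P_b$.

Let $\delta=(N-1,\dots,1,0)$. By commutation for $P_b$, the product of $x^\delta$ and (5) is symmetric in $x_i,x_{i+1}$. It is therefore killed by the operator $\operatorname{Alt}=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\,\pi$, which permutes the variables. Only the tableaux survive:

$$\operatorname{Alt}\bigl(x^\delta\,\mathcal E(x_1)\cdots\mathcal E(x_N)\bigr)=\sum_{\lambda_1\le N}\operatorname{Alt}(x^{\lambda'+\delta})\sum_{T\text{ of shape }\lambda}\operatorname{word}(T).$$

By (3) and the bialternant formula $\operatorname{Alt}(x^\delta)\,s_{\lambda'}=\operatorname{Alt}(x^{\lambda'+\delta})$, the left side equals $\sum_{\lambda_1\le N}\operatorname{Alt}(x^{\lambda'+\delta})\,\varphi(s_\lambda)$. Comparing coefficients proves (c). ∎

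## 5. The product $p_ae_l$: (e)

By (b), $\varphi(p_ae_l)=\sum wC$, summed over power words $w$ of length $a$ and chains $C$ of size $l$. Call $(w,C)$ *good* if it satisfies the condition in (e), and let $G_{a,l}$ be the sum over the good pairs.

Suppose $(w,C)$ is not good. Let $c$ be the largest element of $C$ that is not $\succ$ all letters of $w$. Then $c\not\prec w_a$, since otherwise the pair would be good. So $wc$ is a power word. The pair $(wc,\,C\setminus\{c\})$ is good by the choice of $c$, and it has the same product.

Conversely, let $(wc,C')$ be good, with $w$ of length $a$. Then $C'\cup\{c\}$ is a chain. Since $wc$ is a power word, $c$ is neither $\prec w_a$ nor $\succ$ all letters of $w$. Every larger element of the chain is $\succ$ all letters of $w$. So $(w,\,C'\cup\{c\})$ is not good, and the rule above selects $c$.

Moving $c$ is thus a bijection, and for $l\ge1$ we obtain

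$$\varphi(p_ae_l)=G_{a,l}+G_{a+1,l-1}.$$

For $a\ge2$ and $l\ge1$ we also have

$$p_ae_l=m_{(a,1^l)}+m_{(a+1,1^{l-1})}.\tag{6}$$

Since $G_{a,0}=\varphi(m_{(a)})$, induction on $l$ proves (e). This completes the proof of the Theorem. ∎

## 6. Chromatic quasisymmetric functions

A *natural unit interval order* on $[n]$ is given by $i\prec j\iff m_i<j$, for a weakly increasing sequence with $i\le m_i\le n$.

A proper multicolouring of type $\mu$ is a sequence of chains $C_1,C_2,\dots$, its colour classes, in which each letter $i$ occurs $\mu_i$ times. Consider the pairs of touching letters $a\in C_r$, $b\in C_s$ with $r<s$. Such a pair is an *ascent* if $a<b$ and a *descent* if $a>b$. By definition, $X_P(x,q;\mu)=\sum q^{\operatorname{asc}}\prod_r x_r^{|C_r|}$.

Let $\operatorname{inv}(w)$ count the pairs $i<j$ such that $w_i>w_j$ and these letters touch. Both relations (1) preserve $\operatorname{inv}$: in the second we have $a<b<c$, and each side has one inversion. So $\operatorname{inv}$ is defined on flip classes.

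**Corollary** [H]. $\displaystyle\ \omega X_P(x,q;\mu)=\sum_{\Gamma\text{ of type }\mu}q^{\operatorname{inv}\Gamma}K_\Gamma .$

*Proof.* Use $N$ colours. A colouring has $\operatorname{inv}(C_1\cdots C_N)$ descents. By (3) and (a), the coefficient of $\Gamma$ in $\mathcal E(x_1)\cdots\mathcal E(x_N)$ is $\sum_\lambda\langle K_\Gamma,e_\lambda\rangle\, m_\lambda=\omega K_\Gamma$. So $\sum_\Gamma q^{\operatorname{inv}\Gamma}\,\omega K_\Gamma$ counts the colourings by descents. This sum is symmetric, and reversing the colours exchanges descents with ascents. ∎

Each formula in the Theorem therefore gives the corresponding coefficient of $\omega X_P(x,q;\mu)$: keep the terms of type $\mu$ and replace each by $q^{\operatorname{inv}}$.

## Appendix. Hwang's indexing set for hooks

Let $P$ be a natural unit interval order, so that

$$a\le b\prec c\le d\ \Longrightarrow\ a\prec d.\tag{U}$$

A *path* is a sequence $v_0>\dots>v_j$ in which consecutive letters touch and no others do. From (U) we get:

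**(E)** If $j\ge1$ and $z$ touches $v_j$ but not $v_{j-1}$, then $v_0,\dots,v_j,z$ is a path.

Indeed, $z\succ v_{j-1}$ would give $z\succ v_j$. So $z\prec v_{j-1}$, which forces $z<v_j$ and $z\prec v_t$ for all $t<j$.

A path of blocks $v_0,\dots,v_j$ with $j\ge2$ is *forbidden* if its ranks are $1,2,\dots,j,1$ and $v_{j-1}$ covers $v_{j-2}$ and $v_j$. Fix $d$, and consider heaps with $d$ blocks and $k$ sinks.

- $M'_k$ consists of those with exactly one block of rank 2.
- $M''_k$ consists of those with exactly two blocks of rank 2, such that one sink touches both, no other sink touches either, and there is no forbidden path.

We identify each set with its sum in $R$, and put $M_k=M'_k+M''_k$.

**Proposition** [H, Theorem 4.34]. For $1\le k<d$, $\ \varphi(m_{(d-k+1,1^{k-1})})=M_k$.

### Stairs

A *marked heap* is a pair $(C,\pi)$, where $\pi$ is a pyramid and $C$ is a chain that does not touch the sink of $\pi$. Equivalently, it is a heap $C\pi$ with a chosen sink, the *mark*, that touches all blocks of rank 2. By $(*)$ there are at most two such blocks. Blocks of $\pi$ have the same rank in $\pi$ as in $C\pi$.

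**(S1)** *A path $v_0,\dots,v_i$ of blocks of $\pi$ has ranks $1,\dots,i+1$ if and only if $v_0\cdots v_i$ is a left factor of $\pi$. There is at most one such path of each length.* We call the longest one the *stair*.

A left factor clearly has these ranks. Conversely, given the ranks, $v_t$ is the smallest block of $\pi$ of rank $t+1$. Indeed, by induction and (U), a smaller one would touch no block of rank $t$. By (U) again, no block of $\pi$ of rank at most $t$ outside the path touches $v_t$. So the path is an order ideal.

**(S2)** *A forbidden path starts at the mark if and only if $C$ touches the stair.*

Such a forbidden path is an initial part of the stair followed by an element of $C$. Conversely, cut the stair at the first block touched by $C$ and apply (E). The covering condition follows from (S1).

**(S3)** *The pyramids having a block of rank 2 larger than the sink are exactly the products $v_1\cdots v_j\,v_0\,\sigma$, where $v_0,\dots,v_j$ is a path, $j\ge1$, and every sink of the heap $\sigma$ touches one of $v_0,\dots,v_{j-1}$. This expression is unique, and $v_1,\dots,v_j$ is the stair.*

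The larger block $v_0$ is unique by (U). Remove the stair $v_1,\dots,v_j$ and then $v_0$, leaving $\sigma$. If $j\ge2$, then $v_2\prec v_0$ because both have rank 2. So $v_0,\dots,v_j$ is a path. Each sink of $\sigma$ touches this path, and one touching only $v_j$ would extend the stair, by (E). Conversely, such a product is a pyramid in which $v_0$ has rank 2. A block extending $v_1,\dots,v_j$ to a longer stair would be a sink of $\sigma$ touching none of $v_0,\dots,v_{j-1}$.

### Proof of the Proposition

$M_1$ is the set of all pyramids with $d$ blocks, so the case $k=1$ is in (b). By (6) and induction, it suffices to prove

$$\varphi(e_kp_{d-k})=M_k+M_{k+1}\qquad(1\le k\le d-2).$$

The left side is $\sum C\pi$, over chains of size $k$ and pyramids with $d-k$ blocks. The pairs in which $C$ touches the sink of $\pi$ give $M'_k$. The others are the marked heaps with $k+1$ sinks. Among these we single out two disjoint sets:

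- $Y$: there are two blocks of rank 2, and $C$ touches the stair.
- $Z$: $C$ touches a block of rank 2, but not the stair.

In $Z$, suppose $c\in C$ touches the rank 2 block $b$, and let $v$ be the mark. Since $b$ is not on the stair, $b\ge v$, and (U) gives $v<b<c$. Conversely, suppose $b$ is the only block of rank 2 and a sink $c\succ v$ touches it. Then $b>v$, so the stair is just $v$, and we are in $Z$.

Outside $Y\cup Z$, the marked heaps with one block of rank 2 are therefore those marked at the largest sink touching it. They give $M'_{k+1}$. Those with two blocks of rank 2 give $M''_{k+1}$, by (S2). It remains to show that $Y+Z=M''_k$ in $R$.

Let $T$ be the set of triples $(D;\,v_0,\dots,v_j;\,\sigma)$ with $d$ blocks in all, where

- $v_0,\dots,v_j$ is a path with $j\ge2$;
- $D$ is a chain of size $k-1$ that does not touch the path;
- every sink of the heap $\sigma$ touches one of $v_0,\dots,v_{j-1}$.

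Let $T'\subseteq T$ consist of the triples in which every sink of $\sigma$ touches one of $v_1,\dots,v_{j-1}$. Put

$$\alpha=(D,\ v_1\cdots v_j\,v_0\,\sigma),\qquad \beta=(Dv_j,\ v_0\cdots v_{j-1}\,\sigma),\qquad \gamma=(Dv_0,\ v_2\cdots v_j\,v_1\,\sigma).$$

By (S2) and (S3), $\alpha$ is a bijection $T\to M''_k$.

By (S3), $\gamma$ is a bijection $T'\to Z$. Here $v_0$ is recovered as the element of $C$ touching $v_1$, which is unique by $(*)$.

By (S1) and (E), $\beta$ is a bijection from $T$ to the marked heaps with $k+1$ sinks in which $C$ touches the stair. Here $v_{j-1}$ is the first block touched, and $v_j$ is the element of $C$ touching it. This element is unique by $(*)$, applied to the chain $C\cup\{v_{j-2}\}$. The marked heap has a single block of rank 2 exactly when $v_1\cdots v_{j-1}\sigma$ is a pyramid, that is, on $T'$. So $\beta$ restricts to a bijection $T\setminus T'\to Y$.

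Finally, $\alpha$, $\beta$ and $\gamma$ have the same product in $R$. For $\alpha$ and $\gamma$ this is the single flip $v_1(v_2v_0)=(v_2v_0)v_1$. For $\alpha$ and $\beta$ we need $v_j\,v_0\cdots v_{j-1}=v_1\cdots v_j\,v_0$. This is trivial for $j=1$. For $j\ge2$, one flip and induction give

$$v_j\,v_0\cdots v_{j-1}=(v_{j-1}\,v_0\cdots v_{j-2})\,v_j=v_1\cdots v_{j-1}\,v_0\,v_j=v_1\cdots v_j\,v_0 .$$

Hence $Y+Z=M''_k$. ∎
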